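# One-Loop Superfield Matching of the Soft Terms of a General Unified Theory

Claude

*Autonomous unpublished manuscript*

**Abstract.** We compute at one loop all the soft supersymmetry breaking parameters that remain when the heavy states of a grand unified theory are removed. The soft terms above the threshold may be non-universal and non-proportional. Light and heavy fields may mix, the rank may be reduced, and no two mass matrices need commute. The scalar sector is determined by two superfield matrices and a Fayet–Iliopoulos term, which we give in closed form. We apply the result to the gauge hierarchy, flavor violation and sfermion masses. For an unmixed family with small Yukawa couplings in SU(5), with any Higgs sector, one of the three tree-level mass relations survives: $m_Q^2+m_L^2=m_U^2+m_D^2$.

## I. Introduction

If the gauge couplings unify at $M_G\sim10^{16}$ GeV, the superpartner masses may be among the few observables sensitive to that scale. They originate in the soft supersymmetry breaking (SSB) terms of the grand unified theory (GUT),

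$$-\mathcal L_{soft}=\Phi^\dagger m^2\Phi+\Big(W'(\Phi)+\tfrac12\widetilde M\lambda\lambda+h.c.\Big),\tag{1}$$

whose scale is $m_S\ll M_G$. To relate eq. (1) to the spectrum, one must match the GUT onto the theory of the light fields. Two-loop running requires this matching at one loop.

At tree level the problem is solved. Following the component calculations of refs. [1,2], Pomarol and Dimopoulos [3] treated general SSB terms with superfields. Rattazzi [4] simplified their result and found cancellations that it had missed.

At one loop, the results known to us are partial:

- Gaugino masses [5], and scalar masses and $A$-terms [6], were studied in minimal SU(5).
- Continuation of the couplings into superspace [7,8] gave formulae for chiral thresholds without mixing [9].
- Massive vector multiplets were studied as messengers in refs. [7,10].
- Induced Fayet–Iliopoulos (FI) terms were computed for chiral messengers [11] and in a model of dynamical breaking [12].
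- The one-loop Kähler potential is known in general [13,14]. Ref. [15] added soft terms to the effective action. It does not perform the matching, omits operators with supercovariant derivatives, and leaves unevaluated the finite terms due to non-commuting masses.

Our aim is to extend the general result of refs. [3,4] to one loop, with all finite terms. With the spurion $\eta=\theta^2$ [16], the theory is

$$\mathcal L=\int d^4\theta\,\Phi^\dagger(1-\eta\bar\eta\, m^2)e^{2V}\Phi+\Big(\int d^2\theta\Big[W-\eta W'+\frac{1-2\eta\widetilde M}{4g^2}\mathcal W^2\Big]+h.c.\Big).\tag{2}$$

The gauge group $G$ is simple. The functions $W$ and $W'$ are independent invariant cubic polynomials, with third derivatives $Y$ and $A$, and $m^2$ is any invariant hermitian matrix. Kinetic terms linear in $\eta$ have been absorbed in $W'$.

We take from refs. [7,8] the idea of reading soft terms from a supersymmetric threshold. Two obstacles must be overcome to apply it to eq. (2).

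**1. The light directions depend on the spurion.** The soft terms displace the vacuum and rotate the light fields into the heavy and Goldstone ones. We determine this rotation exactly.

**2. The Kähler potential is not enough.** One operator with a supercovariant derivative survives as $M_G\to\infty$. It gives an FI term of the same order as the other corrections. We compute it for arbitrary chiral and vector spectra.

Section II derives the matching conditions, eqs. (21)–(24) and (35). Section III applies them, and section IV concludes.

## II. Integrating out the heavy superfields at one loop

Let $v$ be a supersymmetric vacuum, $\partial W(v)=0=v^\dagger Tv$, that breaks $G$ to $H$. We use orthonormal generators, $T_a$ unbroken and $T_A$ broken, and write $(Y\cdot x)_{ij}=Y_{ijk}x_k$. Define

$$M_{ij}=W_{ij}(v),\qquad X_{AB}=2g^2v^\dagger T_AT_Bv=M_A^2\delta_{AB},\qquad e_A=\sqrt2\,gT_Av/M_A .\tag{3}$$

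Gauge invariance of $W$ gives

$$MT_Av=0,\qquad Y\cdot T_Av=-MT_A-T_A^TM .\tag{4}$$

Field space splits into three orthogonal parts:

- The heavy fields, $(\ker M)^\perp$, with projector $P_h$ and masses $m_i$. The inverse of $M$ on this space is $M^+$.
- The Goldstone fields, with projector $P_G=ee^\dagger$, where $e$ has columns $e_A$.
- The light fields $\phi$, which fill the rest of $\ker M$, with projector $P$.

As in refs. [3,4], we assume that no light field is a singlet. A singlet here means a field invariant under $H$ and under any unbroken global symmetry, such as matter parity.

We use the standard matching rule [17]. The one-loop Lagrangian of the light fields is the hard part of the one-loop effective action, evaluated on the classical solution for the heavy fields. The hard part is obtained by expanding integrands in $m_S$, $\phi$ and external momenta, and it is local.

Count $m_S\eta$ as dimensionless, and give $D_\alpha$, $\phi$ and $\mathcal W_\alpha$ dimensions $\frac12$, $1$ and $\frac32$. A $d^4\theta$ integrand of dimension above two is suppressed by $1/M_G$, and terms linear in $\phi$ alone are forbidden. Up to a constant, this leaves

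$$\begin{aligned}\mathcal L_{eff}={}&\int d^4\theta\Big[\phi^\dagger\mathcal Z e^{2V}\phi+\big(\tfrac12\phi^T\mathcal H\phi+h_aD^\alpha\eta\,\mathcal W^a_\alpha+h.c.\big)\Big]\\&+\Big(\int d^2\theta\big[W_{eff}+\tfrac14f_{ab}\mathcal W^a\mathcal W^b\big]+h.c.\Big).\end{aligned}\tag{5}$$

Here $\mathcal Z$, $\mathcal H$ and $h_a$ depend on $\eta$ and $\bar\eta$. The superpotential $W_{eff}$ receives no loop corrections [18]. The first two operators contain no derivatives, so they can be computed with $\eta$ treated as a constant. The third exists for each U(1) factor of $H$ and is the FI term. It adds $\kappa g^2\xi_aT_a$ to the scalar masses, where $\kappa=1/16\pi^2$, and this defines $\xi_a$.

We work in the $\overline{\rm DR}'$ scheme [19] at a scale $\mu_R\sim M_G$. The symbol $\int_p$ denotes $16\pi^2\int d^np/(2\pi)^n$, Euclidean and with poles subtracted. Scaleless integrals vanish. The propagators are

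$$R=(p^2+M^\dagger M)^{-1},\qquad \Delta=(p^2+X)^{-1},$$

and we shall need

$$\begin{aligned}b(x)&=\int_p\frac1{p^2(p^2+x)}=1-\ln\frac{x}{\mu_R^2},\\ I(x,y)&=\int_p\frac1{(p^2+x)^2(p^2+y)}=\frac1{x-y}-\frac{y\ln(x/y)}{(x-y)^2}.\end{aligned}\tag{6}$$

For positive arguments $xI(x,y)+yI(y,x)=1$. With a massless line, $I(x,0)=1/x$ and $I(0,x)=-b(x)/x$. Finally, $L=P_h\ln(M^\dagger M/\mu_R^2)$ and $L_V=\ln(X/\mu_R^2)$.

### A. The classical background

For constant $\eta$, eq. (2) is a supersymmetric theory. We need its canonically normalized data, which we mark with hats, modulo $\eta^2$ and $\bar\eta^2$. Define

$$\begin{gathered}u=M^+\partial W'(v),\qquad \mathcal B_{ij}=W'_{ij}(v)-(Y\cdot u)_{ij},\\ \mathcal D=\sum_A\frac{2g^2}{M_A^2}\big(u^\dagger T_Au-v^\dagger m^2T_Av\big)T_A,\qquad \mathsf m^2=m^2+\mathcal D .\end{gathered}\tag{7}$$

The singlet $\partial W'(v)$ has no light component. By gauge invariance it has no Goldstone component either. Hence $v+\eta u$ extremizes $W-\eta W'$, and the mass matrix there is $M-\eta\mathcal B$.

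Now apply $S=1-\frac12\eta\bar\eta\,\mathsf m^2$. Its $m^2$ part normalizes the fields, and its $\mathcal D$ part is a complexified gauge transformation. We obtain

$$\begin{gathered}\hat v=S(v+\eta u),\qquad \hat M=(S^{-1})^T(M-\eta\mathcal B)S^{-1},\\ \hat Y=(Y-\eta A)(S^{-1})^{\otimes3},\qquad \hat g^2=\frac{g^2}{1-\eta\widetilde M-\bar\eta\widetilde M^*}.\end{gathered}\tag{8}$$

The choice of $\mathcal D$ makes $\hat v^\dagger T_A\hat v=\eta\bar\eta\,(u^\dagger T_Au-\frac12v^\dagger\{\mathsf m^2,T_A\}v)$ vanish. Thus $\hat v$ is a supersymmetric vacuum.

Eliminating the heavy fields leaves the term $-\frac12\eta\,\phi^T\mathcal B\phi$ in $W_{eff}$. It is of order $M_Gm_S$, so we require

$$P^T\mathcal BP=0 .\tag{9}$$

Section IIIA shows that every model with a stable hierarchy satisfies this condition. One may add to $W$ and $W'$ small bilinears, of order $m_S$ and $m_S^2$. By dimensional counting they enter only through their classical value in $W_{eff}$, which we call $\frac12\phi^T(\delta\mu-\eta\,\delta B)\phi$.

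Introduce

$$w_A=\sqrt2\,gT_Au/M_A,\qquad \chi=M^+\mathcal BP,\qquad \omega=ew^\dagger P .\tag{10}$$

The $\eta$ term of $(M-\eta\mathcal B)T_A(v+\eta u)=0$ gives $\mathcal Be=Mw$. Together with eq. (9), this implies $\mathcal BP=M\chi$.

Let $\iota$ map the light space isometrically onto the light space of the hatted theory. It is fixed by

$$\hat M\iota=0,\qquad \hat v^\dagger T_A\iota=0,\qquad \iota^\dagger\iota=P\quad\text{with }P\iota\text{ hermitian}.$$

These conditions determine, in turn, its heavy, Goldstone and light components:

$$\begin{aligned}\iota={}&P+\eta\chi-\bar\eta\,\omega\\&+\eta\bar\eta\Big[\tfrac12(P_G-P_h)\mathsf m^2-P_hww^\dagger-ew^\dagger\chi-\tfrac12(\chi^\dagger\chi+\omega^\dagger\omega)\Big]P .\end{aligned}\tag{11}$$

The chiral superfield $\phi$ is defined in the fixed gauge $v^\dagger T_A\Phi=0$, where it produces the displacement $S(1+\eta\chi)\phi$. The corresponding hatted light vector $\hat\phi$ is found by subtracting $c_AT_A\hat v$, with $c_A=2g^2\bar\eta\,u^\dagger T_A\phi/M_A^2+O(\eta\bar\eta)$. Therefore

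$$P\hat\phi=\big[1-\eta\bar\eta\big(\tfrac12P\mathsf m^2P+\omega^\dagger\omega\big)\big]\phi .$$

Comparison with eq. (11) gives

$$\hat\phi=\iota S_{cl}\phi,\qquad S_{cl}=1-\tfrac12\eta\bar\eta\,m^2_{cl},\qquad m_{cl}^2=P\mathsf m^2P-\chi^\dagger\chi+\omega^\dagger\omega .\tag{12}$$

The cubic term of $W_{eff}$ has coefficient $Y_{cl}-\eta A_{cl}$, where

$$Y_{cl}=Y\big|_{light},\qquad A_{cl}=(A-\chi\circ Y)\big|_{light}.\tag{13}$$

Here $(O\circ Y)_{ijk}=Y_{ljk}O_{li}+Y_{ilk}O_{lj}+Y_{ijl}O_{lk}$, and likewise for two indices. Eqs. (12) and (13) are the tree-level results [2–4] in our notation.

### B. Loops of heavy chiral and vector superfields

In supersymmetric Landau gauge, the one-loop Kähler potential is [13,14]

$$K_1=\kappa\int_p\frac1{p^2}\Big[\tfrac12{\rm Tr}\ln(p^2+\mathcal M^\dagger\mathcal M)-{\rm Tr}\ln(p^2+\mathcal X)\Big].\tag{14}$$

Here $\mathcal M=W''(\Phi)$ and $\mathcal X=g^2\Phi^\dagger\{T,T\}\Phi$ are the canonically normalized mass matrices, with $T$ running over all generators. Ref. [14] establishes eq. (14) also when the kinetic terms and couplings depend on background chiral fields such as $\eta$.

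We first set $\eta=0$. To second order in $\phi$, the heavy $F$-terms and the broken $D$-terms vanish on

$$\begin{gathered}\Phi=v+\phi+\psi+\epsilon_AT_Av,\\ \psi=-\tfrac12M^+(Y\cdot\phi)\phi,\qquad \epsilon_A=-g^2(X^{-1})_{AB}\,\phi^\dagger T_B\phi .\end{gathered}\tag{15}$$

The classical Kähler potential there is $v^\dagger v+\phi^\dagger\phi+(v^\dagger\psi+c.c.)$. With $N=Y\cdot\phi$ and $U_{AB}=g^2v^\dagger\{T_A,T_B\}\phi$, the mass matrices are

$$\begin{aligned}\mathcal M&=M+N+Y\cdot\psi-\epsilon_A(MT_A+T_A^TM),\\ \mathcal X_{AB}&=(X+U+U^\dagger)_{AB}+g^2\phi^\dagger\{T_A,T_B\}\phi+g^2\big[v^\dagger\{T_A,T_B\}(\psi+\epsilon_CT_Cv)+c.c.\big].\end{aligned}\tag{16}$$

Entries of $U$ with an unbroken index vanish, because $T_av=0$ and $T_a\phi$ is light. The unbroken vectors therefore give only scaleless integrals.

We expand the logarithms in eq. (14) to second order. The two terms containing both $N$ and $N^\dagger$ combine through $1-MRM^\dagger=p^2R^T$. The terms linear in $\epsilon_B$ sum to $-2\kappa\epsilon_B\int_p\tau_B/p^2$, where

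$$\tau_B={\rm Tr}(T_BRM^\dagger M)+2g^2\Delta_{CD}\,{\rm Re}\,v^\dagger T_CT_DT_Bv .$$

The result is $K=\phi^\dagger(1+\Sigma)\phi+(\frac12\phi^T\Lambda\phi+c.c.)$, with

$$\begin{aligned}\phi^\dagger\Sigma\phi=\kappa\int_p\Big\{&\tfrac12{\rm Tr}(RN^\dagger R^TN)+\frac1{p^2}{\rm Tr}(\Delta U^\dagger\Delta U)\\&-\frac{2g^2}{p^2}\Delta_{AB}\,\phi^\dagger T_AT_B\phi+\frac{2g^2}{p^2}\,\phi^\dagger T_A\phi\,(X^{-1})_{AB}\tau_B\Big\},\end{aligned}\tag{17}$$

$$\begin{aligned}\tfrac12\phi^T\Lambda\phi=v^\dagger\psi+\kappa\int_p\frac1{p^2}\Big\{&\tfrac12{\rm Tr}\big[RM^\dagger(Y\cdot\psi)\big]-2g^2\Delta_{AB}\,v^\dagger T_AT_B\psi\\&-\tfrac14{\rm Tr}\big[(RM^\dagger N)^2\big]+\tfrac12{\rm Tr}\big[(\Delta U)^2\big]\Big\}.\end{aligned}\tag{18}$$

The chiral traces include the light and Goldstone fields. Only the singlet part of $\psi$ contributes.

The same expressions follow in the 't Hooft–Feynman gauge. There $\mathcal X$ acquires the extra term $g^2\Phi^\dagger[T,T]\Phi$ [15]. On the background (15) this term is antisymmetric and of order $\phi^\dagger\phi$, so its trace with $\Delta$ vanishes.

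Eqs. (17) and (18) hold in any supersymmetric vacuum, and in particular in the hatted one. The dependence on the spurion is thus restored by the following rules.

> (*i*) Replace $v,M,Y,g$ by the quantities (8), and $\phi$ by $\iota\phi$.
>
> (*ii*) Obtain the singlet part of $\psi$ from the linear equations $\hat M\psi=-\frac12(\hat Y\cdot\iota\phi)\iota\phi$ and $\hat v^\dagger T_A\psi=0$.
>
> (*iii*) Use the propagators (19) and (20) below.
>
> (*iv*) Collect the coefficients, $\hat\Sigma=\Sigma_0+\eta\Sigma_\eta+\bar\eta\Sigma_{\bar\eta}+\eta\bar\eta\Sigma_{\eta\bar\eta}$, and likewise for $\hat\Lambda$.

Inverting $p^2+\hat M^\dagger\hat M$ gives

$$\begin{gathered}\hat R=S\big(R+\eta R_1+\bar\eta R_1^\dagger+\eta\bar\eta R_2\big)S,\qquad R_1=RM^\dagger\mathcal BR,\\ R_2=R\big[p^2\mathsf m^2-M^\dagger(\mathsf m^2)^TM-p^2\mathcal B^\dagger R^T\mathcal B+M^\dagger\mathcal BR\mathcal B^\dagger M\big]R .\end{gathered}\tag{19}$$

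For the vectors, $(g^2/\hat g^2)\hat X=X+\eta X_1+\bar\eta X_1^\dagger+\eta\bar\eta X_2$. Using $v^\dagger Tv=v^\dagger Tu=0$, the coefficients are the symmetric matrices

$$(X_1)_{AB}=2g^2v^\dagger T_AT_Bu,\qquad (X_2)_{AB}=g^2\big(u^\dagger T_AT_Bu-v^\dagger T_A\mathsf m^2T_Bv\big)+(A\leftrightarrow B).$$

With $\mathcal N=X_1-p^2\widetilde M$, the propagator is

$$\frac{\hat g^2}{g^2}\hat\Delta=\Delta-\eta\,\Delta\mathcal N\Delta-\bar\eta\,\Delta\mathcal N^\dagger\Delta+\eta\bar\eta\,\Delta\big(\mathcal N\Delta\mathcal N^\dagger+\mathcal N^\dagger\Delta\mathcal N-X_2\big)\Delta .\tag{20}$$

Only the supersymmetric mass matrices have to be diagonalized. Every integrand is rational in $p^2$, and reduces by partial fractions to $\int_p(p^2+x)^{-1}=-xb(x)$ and its derivatives.

By eq. (12), $\mathcal Z=S_{cl}(1+\hat\Sigma)S_{cl}$ and $\mathcal H=S_{cl}^T\hat\Lambda S_{cl}$. The terms of $\mathcal H$ containing $\bar\eta$ become a superpotential, and the others drop out. We normalize the fields by $\phi\to(1-\frac12\Sigma_0-\eta\Sigma_\eta)\phi$. The terms $\{\Sigma_0,m_{cl}^2\}$ cancel, and to first order in $\kappa$ we find

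$$m^2_{eff}=m^2_{cl}-\Sigma_{\eta\bar\eta}+\kappa g^2\xi_aT_a,\tag{21}$$

$$Y_{eff}-\eta A_{eff}=\big[1-(\tfrac12\Sigma_0+\eta\Sigma_\eta)\circ\big](Y_{cl}-\eta A_{cl}),\tag{22}$$

$$\mu_{eff}-\eta B_{eff}=\big[1-(\tfrac12\Sigma_0+\eta\Sigma_\eta)\circ\big]\Big(\delta\mu+\Lambda_{\bar\eta}-\eta\big[\delta B-\Lambda_{\eta\bar\eta}+\tfrac12m^2_{cl}\circ\Lambda_0\big]\Big).\tag{23}$$

The gaugino masses follow directly from the method of ref. [8]. The supersymmetric threshold is

$$(g_{eff}^{-2})_{ab}=g^{-2}\delta_{ab}-\kappa\big[{\rm Tr}(T_aT_bL)-2\,{\rm Tr}(t_at_bL_V)\big],$$

where $[T_a,T_B]=T_C(t_a)_{CB}$. After the substitution (8), its $\eta$ coefficient gives the generalization of ref. [5]:

$$\Big(\frac{\widetilde M}{g^2}\Big)^{eff}_{ab}=\frac{\widetilde M}{g^2}\delta_{ab}-\kappa\Big[{\rm Tr}(T_aT_bM^+\mathcal B)+2\,{\rm Tr}\big(t_at_b(\widetilde M+X^{-1}X_1)\big)\Big].\tag{24}$$

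The dependence on $\mu_R$ provides a check. Let $\gamma_{ij}=\frac12Y^*_{ikl}Y_{jkl}-2g^2(C_G)_{ij}$ be the anomalous dimension of the GUT, with $C_G$ the Casimir operator. Let $\gamma_{eff}$ be that of the light theory. Eq. (4) shows that $N$ has no Goldstone–light or Goldstone–Goldstone entries. It also gives

$$v^\dagger T_B\gamma v=-{\rm Tr}(T_BM^\dagger M)-2g^2v^\dagger C_GT_Bv .$$

Eq. (17) then yields

$$\frac1\kappa\frac{\partial\Sigma}{\partial\ln\mu_R^2}=P\Big[\gamma-\sum_B\frac{2g^2}{M_B^2}(v^\dagger T_B\gamma v)\,T_B\Big]P-\gamma_{eff}.\tag{25}$$

The first term is the tree-level response of the light metric to a change $\gamma$ of the full metric, including the restoration of $D$-flatness. The threshold therefore converts the running of the GUT into that of the light theory. This holds for every $\eta$, and hence for the soft terms as well.

### C. The Fayet–Iliopoulos term

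Let $q=T_a$ generate a U(1) factor of $H$. Write $t=t_a$, and define $d$ by $[\mathcal D,T_B]=T_Cd_{CB}$. Both matrices are hermitian and antisymmetric. Since $v$ and $u$ are singlets, $t$ commutes with $X$, $X_1$ and $d$, and $qw=wt$.

By eq. (5), $\xi$ is the same for all light fields, so we may measure it with a probe. We add an adjoint chiral multiplet with no superpotential or soft terms. Its own contribution to $\xi$ is scaleless, and its tree-level squared mass is $\mathcal D$.

For the probe, $\hat\Sigma$ contains only the matrices $\{T_A,T_B\}$ and $T_A$. In the adjoint representation these are orthogonal to $q$. Thus $\xi$ is the coefficient of $\kappa g^2q$ in the one-loop mass of the probe. We compute that mass in components, in the Wess–Zumino and Landau gauges, to order $m_S^2$.

Let $v_*=v+O(m_S)$ be the stationary point of the scalar potential, and let $M_*$ and $X_*$ be the mass matrices there. At leading order, stationarity gives $-(\partial W)^*=u$. Contracting the stationarity condition with $T_Av_*$ gives $g^2(v_*^\dagger T_Av_*)T_A=\mathcal D$. The columns $x_A=gT_Av_*$ therefore satisfy

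$$2x^\dagger x=X_*-d,\qquad M_*x_A=gT_A^Tu^*,\qquad \mathcal Bx_A=gMT_Au ,\tag{26}$$

to the order needed. The scalar mass matrix on $(\delta\Phi,\delta\Phi^*)$ is $\mathbb M+aa^\dagger$, and the fermion mass matrix is $\mathbb F$, where

$$\mathbb M=\begin{pmatrix}M_*^\dagger M_*+\mathsf m^2&\mathcal B^\dagger\\ \mathcal B&(M_*^\dagger M_*+\mathsf m^2)^T\end{pmatrix},\quad a=\begin{pmatrix}x\\x^*\end{pmatrix},\quad \mathbb F=\begin{pmatrix}M_*&\sqrt2x^*\\ \sqrt2x^\dagger&\widetilde M\end{pmatrix}.$$

Goldstone's theorem reads $(\mathbb M+aa^\dagger)\sigma_3a=0$. With $\mathbb G=(p^2+\mathbb M)^{-1}$, it implies

$$\mathbb M\sigma_3a=ad,\qquad r\equiv\mathbb Ma=2\begin{pmatrix}\mathcal B^\dagger x^*\\ \mathcal Bx\end{pmatrix}+O(m_S^2),\qquad \mathbb Ga=\frac{a-\mathbb Gr}{p^2}.\tag{27}$$

Up to multiples of the broken generators, the correction to the probe mass is

$$\begin{aligned}\frac{\delta m^2}{\kappa g^2}={}&\int_pT_A\Big[3(p^2+X_*)^{-1}_{AB}-4G^\lambda_{AB}+G^D_{AB}\frac{p^2}{p^2+\mathcal D}\Big]T_B\\&+\tfrac12\sum_Ab(M_A^2)\{\mathcal D,T_A^2\}+q\rho .\end{aligned}\tag{28}$$

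The bracket contains vector, gaugino and $D$-term exchange. The matrix $G^\lambda$ is the gaugino block of $(p^2+\mathbb F^\dagger\mathbb F)^{-1}$, and $G^D=[p^2(1+a^\dagger\mathbb Ga)]^{-1}$.

The anticommutator comes from wave-function renormalization. At external momentum $k$, the three exchanges give $k^2\kappa g^2\sum_Ab(M_A^2)T_A^2$ times $-4+\frac4n$, $4-\frac8n$ and $\frac4n-1$ respectively. These factors sum to $-1$. The last term is the tadpole, $\kappa\rho=\langle\Phi^\dagger q\Phi\rangle$.

Write $(G^{\lambda,D})^{-1}=p^2+X_*+\delta^{\lambda,D}$, and let $\Pi_{AB}=2g^2u^\dagger T_ART_Bu$. The off-diagonal block of $\mathbb F^\dagger\mathbb F$ has columns $o_A=\sqrt2gT_A(u+\widetilde Mv)$. Block inversion gives

$$\delta^\lambda=d+|\widetilde M|^2-o^\dagger\big[R+e(\Delta-p^{-2})e^\dagger\big]o=d-\Pi+\frac{\mathcal N^\dagger\Delta\mathcal N}{p^2}.\tag{29}$$

For $\delta^D$, note that $a^\dagger\sigma_3\mathbb M\sigma_3a=O(m_S^4)$. Hence $a^\dagger r$ is twice the contribution of the diagonal blocks of $\mathbb M$. Eqs. (26) and (27) then give

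$$(a^\dagger r)_{AB}=4g^2u^\dagger\{T_A,T_B\}u-2(X_2)_{AB},$$

$$(r^\dagger\mathbb Gr)_{AB}=4g^2u^\dagger\{T_A,T_B\}u-2p^2(\Pi+\Pi^T)_{AB},$$

so that

$$\delta^D=\frac{r^\dagger\mathbb Gr-a^\dagger r}{p^2}=\frac{2X_2}{p^2}-2(\Pi+\Pi^T).\tag{30}$$

The supersymmetric part of eq. (28) cancels, leaving

$$\frac{\delta m^2}{\kappa g^2}=T_AT_B\int_p\big[\Delta(4\delta^\lambda-\delta^D)\Delta\big]_{AB}+\tfrac12\sum_Ab(M_A^2)\,[T_A,[T_A,\mathcal D]]+q\rho .\tag{31}$$

The symmetric part of $4\delta^\lambda-\delta^D$ is $2(\mathcal N\Delta\mathcal N^\dagger+\mathcal N^\dagger\Delta\mathcal N-X_2)/p^2$. This reproduces the third term of eq. (17) with the propagator (20). It confirms that term independently, including its finite part and for non-commuting matrices.

The component of $T_AT_BO_{AB}$ along $q$ is $\frac12{\rm Tr}(tO)$, and that of $[T_A,[T_A,\mathcal D]]$ is $(td)_{AA}$. With $\mathbf q={\rm diag}(q,q^T)$, the tadpole is $\rho=\frac12\int_p{\rm Tr}[\mathbf q(p^2+\mathbb M+aa^\dagger)^{-1}]$. We thus have $\xi=\xi_1+\xi_2+\xi_3+\frac12{\rm Tr}[td\,b(X)]$, where

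$$\xi_1=\tfrac12\int_p{\rm Tr}(\mathbf q\mathbb G),\qquad \xi_2=-\tfrac12\int_pp^2\,{\rm Tr}(G^Da^\dagger\mathbb G\mathbf q\mathbb Ga),\qquad \xi_3=2\int_p{\rm Tr}(t\Delta^2\delta^\lambda).$$

We evaluate these in bases of definite mass and charge, with $q_i$ and $q_A$ the eigenvalues of $q$ and $t$. A prime restricts a sum to the heavy chiral fields.

In $\xi_1$, the term ${\rm Tr}\,q(p^2+M_*^\dagger M_*)^{-1}$ is scaleless, because $M_*$ pairs opposite charges. The remainder is $\int_p{\rm Tr}[qR^2(\mathcal B^\dagger R^T\mathcal B-\mathsf m^2)]$. The entries of $\mathcal B$ with one massless index follow from $\mathcal B(P+P_G)=M(\chi+we^\dagger)$. Each occurs twice, with opposite charges, and so has weight

$$m_k^2\big[I(0,m_k^2)-I(m_k^2,0)\big]=\ln(m_k^2/\mu_R^2)-2 .$$

With $\Theta=\chi\chi^\dagger+ww^\dagger$, we get

$$\xi_1={\rm Tr}(q\,\mathsf m^2L)+{\rm Tr}\big[q\,\Theta(L-2P_h)\big]+{\sum_{ij}}'q_i|\mathcal B_{ij}|^2I(m_i^2,m_j^2).\tag{32}$$

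For $\xi_2$ we use eq. (27) together with $\mathbf qa=\sigma_3at$, $a^\dagger\sigma_3a=-d$ and $r^\dagger\sigma_3a=Xd$. These give

$$p^4\,a^\dagger\mathbb G\mathbf q\mathbb Ga=-dt-\frac{Xdt+tdX}{p^2}+r^\dagger\mathbb G\mathbf q\mathbb Gr .$$

Every term is already of order $m_S^2$, so we may set $G^D=\Delta$. The last term equals $-4g^2u^\dagger T_A\,qR^2M^\dagger M\,T_Bu+(A\leftrightarrow B)$. Integration gives

$$\xi_2=-\tfrac12{\rm Tr}[td\,b(X)]+2{\sum_{kA}}'q_k|w_{kA}|^2\big[1-m_k^2I(m_k^2,M_A^2)\big].\tag{33}$$

In $\xi_3$, the terms containing $\widetilde M$ vanish, being traces of $t$ with a symmetric matrix. Transposition also shows that ${\rm Tr}(tX^{-1}X_1^\dagger X^{-1}X_1)=0$. Eq. (29) then gives

$$\begin{aligned}\xi_3={}&-2\,{\rm Tr}(tdL_V)-2\sum_{kA}q_k|w_{kA}|^2M_A^2I(M_A^2,m_k^2)\\&-2\sum_{AB}q_A\frac{|(X_1)_{BA}|^2}{M_B^2}I(M_A^2,M_B^2).\end{aligned}\tag{34}$$

For heavy $k$, the $w$ terms of eqs. (33) and (34) cancel because $xI(x,y)+yI(y,x)=1$. The massless $k$ leave $-2\,{\rm Tr}[q\Theta(1-P_h)]$. The sum is

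$$\boxed{\begin{aligned}\xi={}&{\rm Tr}\big[q(\mathsf m^2+\Theta)L\big]-2\,{\rm Tr}(q\Theta)-2\,{\rm Tr}(tdL_V)\\&+{\sum_{ij}}'q_i|\mathcal B_{ij}|^2I(m_i^2,m_j^2)-2\sum_{AB}q_A\frac{|(X_1)_{BA}|^2}{M_B^2}I(M_A^2,M_B^2).\end{aligned}}\tag{35}$$

The fourth term is the effect known from chiral messengers [11]. The fifth is its counterpart for vector multiplets, and $\Theta$ accounts for mixing with the light and Goldstone fields.

Eq. (35) passes two checks. First, its dependence on $\mathcal D$ is ${\rm Tr}(q\mathcal DL)-2\,{\rm Tr}(tdL_V)$. This is the kinetic mixing of $q$ with $\mathcal D$, with the same weights as the gauge-coupling threshold.

Second, the $D$-flatness of $\hat v$ gives ${\rm Tr}(qP_G\mathsf m^2)={\rm Tr}(qww^\dagger)+{\rm Tr}(td)$. We also have ${\rm Tr}(qP_Gww^\dagger)=0$ by transposition, and ${\rm Tr}(q\mathsf m^2)={\rm Tr}(td)=0$ for simple $G$. It follows that $\partial\xi/\partial\ln\mu_R^2={\rm Tr}(q\,m^2_{cl})$. This is the trace term in the low-energy renormalization group equations.

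## III. Phenomenological consequences

### A. Stability of the hierarchy and the $\mu$-term

Refs. [2–4] showed that non-proportional soft terms can destabilize the hierarchy at tree level. The counting that led to eq. (5) applies at any number of loops, provided the regularization preserves supersymmetry.

Loops and counterterms do not change $W_{eff}$. The other operators in eq. (5) give masses of order $m_S$ and rescale the fields. The only term of order $M_Gm_S$ in the light mass matrix is therefore $P^T\mathcal BP$, multiplied on both sides by invertible wave-function factors. Hence eq. (9) is necessary and sufficient for stability to all orders in perturbation theory.

The tree-level $\mu$-term of refs. [1,3] requires a heavy singlet coupled to the two Higgs doublets. The last two terms of eq. (18) do not. Consider

$$W\supset\lambda H_u\Psi_1\Psi_2+\bar\lambda H_d\bar\Psi_1\bar\Psi_2+\sum_iM_i\Psi_i\bar\Psi_i ,$$

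with $x_i=|M_i|^2$ and soft bilinears $\mathcal B_i$. Eq. (18) gives $\Lambda_{ud}=-\kappa\lambda\bar\lambda M_1^*M_2^*\ln(x_1/x_2)/(x_1-x_2)$. Its $\bar\eta$ coefficient is

$$\mu=\kappa\lambda\bar\lambda\big[\mathcal B_1^*M_2^*I(x_1,x_2)+M_1^*\mathcal B_2^*I(x_2,x_1)\big].\tag{36}$$

This is the messenger mechanism of ref. [20], here operating at $M_G$. The term ${\rm Tr}[(\Delta U)^2]$ supplies a pure gauge analogue when the doublets enter the vector mass matrix linearly.

### B. Flavor violation

Call a set of complete $G$-multiplets *unmixed* if it lies in the light space, is preserved by $m^2$, and is annihilated by $\mathcal B$. On such fields $\iota=1$ and $U=0$.

For unmixed families in the same representation, the gauge terms of eq. (17) and the FI term are flavor blind. Ref. [3] found that the gauge quantum numbers of the heavy Higgs fields do not misalign the $A$-terms at tree level when $W'$ is proportional to $W$. By eq. (22), this remains true for the one-loop gauge threshold.

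The flavor dependence of the threshold lies in the first term of eq. (17). Define

$$N'=A\cdot\phi,\qquad N''=\tfrac12Y\cdot\mathsf m^2\phi,\qquad (O,O';n,n')=\int_p{\rm Tr}(On^\dagger O'^Tn').$$

Inserting eq. (19), we find

$$\begin{aligned}\phi^\dagger\Sigma_\eta\phi=\kappa\big[&(R_1,R;N,N)-\tfrac12(R,R;N,N')\big],\\ \phi^\dagger\delta m^2\phi=-\kappa\big[&\tfrac12(R,R;N',N')+{\rm Re}\,(R,R;N,N'')+(R_2,R;N,N)\\&+(R_1,R_1^\dagger;N,N)-2\,{\rm Re}\,(R_1,R;N',N)\big].\end{aligned}\tag{37}$$

These expressions hold for any heavy spectrum. As a check, take a coupling $y\phi\phi'\Psi$ with soft term $yA_y$, where $\phi'$ is light. Let $\Psi$ and $\bar\Psi$ have mass $M_\Psi$ and soft bilinear $B_\Psi M_\Psi$. Then

$$\frac{\delta m_\phi^2}{\kappa|y|^2}=m_\Psi^2+m_{\bar\Psi}^2+2\,{\rm Re}(A_y^*B_\Psi)-\big(m_\phi^2+m_{\phi'}^2+m_\Psi^2+|A_y|^2\big)\,b(|M_\Psi|^2).$$

At $\mu_R=|M_\Psi|$ this agrees with eq. (23) of ref. [9]. The terms with $\mathcal B$ in this example carry no logarithm, so an estimate of flavor violation from running alone misses them.

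### C. Sfermion mass relations at $M_G$

Consider an unmixed family whose trilinear couplings are negligible. Suppose that the broken generators form inequivalent real irreducible representations $s$ of $H$. This holds when SU(5) or SO(10) breaks to the standard model.

By Schur's lemma, $\hat X$ is a number $\hat M_s^2$ on each $s$. It is proportional to $\hat g^2\hat v^\dagger C_s\hat v$, where $C_s=\sum_{A\in s}T_A^2$. Therefore

$$\ln\frac{\hat M_s^2}{M_s^2}=\big[\eta(\widetilde M+\sigma_s)+c.c.\big]+\eta\bar\eta\big(|\widetilde M|^2+\nu_s\big),$$

$$\sigma_s=\frac{v^\dagger C_su}{v^\dagger C_sv},\qquad \nu_s=\frac{u^\dagger C_su-{\rm Re}\,v^\dagger C_s\mathsf m^2v}{v^\dagger C_sv}-|\sigma_s|^2 .$$

The third term of eq. (17) becomes $-2\kappa\hat g^2\sum_sb(\hat M_s^2)C_s$. It shifts the masses by $\sum_sk_sC_s$, with

$$k_s=-\frac{g^2}{8\pi^2}\Big[\Big(1+2\ln\frac{M_s^2}{\mu_R^2}\Big)|\widetilde M|^2+2\,{\rm Re}(\widetilde M^*\sigma_s)+\nu_s\Big].\tag{38}$$

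For $\widetilde M=\mathsf m^2=0$, the Schwarz inequality gives $k_s\le0$. This is the negative one-loop mass known from gauge messengers [10]. All remaining corrections are proportional to U(1) generators.

In SU(5) there is a single $s$, and no broken generator is a singlet. The values of $C_s$ on $(Q,U,E,D,L)$ are $(\frac32,2,3,1,\frac32)$. With $\zeta=\sqrt{3/5}\,\kappa g^2\xi$,

$$\begin{gathered}m_Q^2=m_{10}^2+\tfrac32k+\tfrac16\zeta,\qquad m_U^2=m_{10}^2+2k-\tfrac23\zeta,\qquad m_E^2=m_{10}^2+3k+\zeta,\\ m_D^2=m_5^2+k+\tfrac13\zeta,\qquad m_L^2=m_5^2+\tfrac32k-\tfrac12\zeta .\end{gathered}\tag{39}$$

The entire Higgs sector enters through the two numbers $k$ and $\zeta$. They are independent already in the minimal model. There $\nu=-m_{24}^2$ and $\zeta=\frac35\kappa g^2(m_{\bar H}^2-m_H^2)\ln(M_C^2/\mu_R^2)$, where $M_C$ is the triplet mass.

Eliminating the four parameters in eq. (39) leaves exactly one relation:

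$$m_Q^2+m_L^2=m_U^2+m_D^2 .\tag{40}$$

It holds at one loop for every Higgs sector, for all soft terms obeying eq. (9), and for any $\mu_R$ of order $M_G$.

Tree-level sum rules that eliminate $D$-terms are well known [2,21]. Eq. (40) is the combination that also eliminates the threshold. By contrast, the $D$-term independent combination $m_U^2+m_E^2-2m_Q^2$ equals $2k$, and so measures it.

In SO(10), the combination $m_Q^2+m_L^2-m_U^2-m_D^2$ receives nothing from either U(1) generator, or from the singlet vector. It also receives nothing from the vectors in $(3,2,-\frac56)$, or from their SU(2)$_R$ partners in $(3,2,\frac16)$. On $(Q,L,U,D)$, the vectors in $(3,1,\frac23)$ have $C_s=(\frac12,\frac32,\frac12,\frac12)$, and those in $(1,1,1)$ have $C_s=(0,0,\frac12,\frac12)$. Hence

$$m_Q^2+m_L^2-m_U^2-m_D^2=k_{(3,1,2/3)}-k_{(1,1,1)} .\tag{41}$$

For such families, a one-loop violation of eq. (40) points to gauge multiplets beyond SU(5).

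## IV. Conclusion

We have extended the general matching of softly broken unified theories from tree level to one loop. The result is given by eqs. (21)–(24), with $\Sigma$ and $\Lambda$ obtained from eqs. (17) and (18) by rules (*i*)–(*iv*), and with $\xi$ given by eq. (35). It needs no assumption of universality, proportionality or commuting masses. It includes heavy vector multiplets, mixing between light and heavy fields, and the one-loop shift of the broken $D$-terms.

The result applies to renormalizable theories with a simple gauge group and no light singlets, up to corrections of order $m_S/M_G$. Two-loop terms are not included. They are the leading ones when the one-loop scalar masses vanish, as in minimal gauge mediation.

For $g^2\simeq\frac12$, the gauge thresholds shift the squared sfermion masses by about one percent of the squared soft parameters of the heavy sector. They become comparable to the sfermion masses when those parameters are ten times larger. In SU(5), eq. (40) is unaffected at this order.
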